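\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{conj}[teo]{Conjecture}
\newtheorem{defi}[teo]{Definition}
\newtheorem{algo}[teo]{Algorithm}
\newtheorem{ex}[teo]{Example}

\newcommand{\OO}{{\cal O}}

\begin{document}
\title{Staircases, 2-paving matroids and shellable order ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\emph{Stanley's conjecture predicts that the $h$-vector of every matroid is a pure $O$-sequence. Klee and Samper verified it in rank at most four with the help of a computer. We show that this is a special case of a theorem valid in every rank: the conjecture holds for each matroid of rank $d$ whose simplification has no circuit with fewer than $d-1$ elements. The order ideals that we construct are shellable, so these matroids also satisfy a stronger conjecture of Chari. The proof uses no computer calculations.}
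\end{abstract}

\section{Introduction}
The $h$-vector of a matroid encodes the number of independent sets of each size. Stanley \cite{Stanley} proved that it counts, degree by degree, the monomials of some order ideal. He predicted that the order ideal can be chosen with all its maximal monomials in one degree.

\begin{conj}\label{Stanley}{\bf (Stanley, 1977)} Every matroid $h$-vector is a pure $O$-sequence.
\end{conj}

Chari \cite{Chari} conjectured further that the order ideal can be chosen to be shellable. Conjecture \ref{Stanley} was proved by Merino \cite{Merino} for cographic matroids, by Schweig \cite{Schweig} for lattice path matroids and by Oh \cite{Oh-cotransversal} for cotransversal matroids. Merino, Noble, Ram\'irez-Ib\'a\~nez and Villarroel-Flores \cite{MNRV} settled paving matroids. Constantinescu, Kahle and Varbaro \cite{CKV} treated truncations, matroids of Cohen--Macaulay type at most five, and matroids of corank $c$ with at most $c+2$ series classes. Rank three is due to H\`a, Stokes and Zanello \cite{HSZ}. De Loera, Kemper and Klee \cite{DKK} gave another proof and also covered corank two. Klee and Samper \cite{KS} reached rank four by reducing a refined conjecture to matroids on at most eight elements, which they checked by computer. Oh \cite{Oh-fibres} has recently recovered the rank four case using relaxed coparking functions.

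In this paper we extend the rank four theorem to a class that contains matroids of every rank, and we strengthen its conclusion.

\begin{teo}\label{main} Let $\Delta$ be a matroid of rank $d$ in which every circuit has either at most $2$ or at least $d-1$ elements. Then $h(\Delta)$ is a shellable $O$-sequence. In particular, Conjecture \ref{Stanley} holds for $\Delta$.
\end{teo}

For $d\le 4$ the hypothesis is vacuous, so all matroids of rank at most four satisfy Chari's conjecture. For $d=5$ it only excludes triangles. In every rank it allows parallel classes of arbitrary sizes and any number of circuits of size $d-1$, whereas a paving matroid has no circuit of size less than $d$. Thus Theorem \ref{main} also contains the paving case. We do not settle Conjecture \ref{Stanley} in general.

Following an idea of \cite{KS}, we split the $h$-polynomial into contributions indexed by independent sets. We then reduce the theorem to parallel extensions of cosimple matroids. For these we assemble an order ideal from staircases in two variables. The monomials of degree $d-1$ that are left out have to meet two competing demands: they must have few multiples, and the remaining monomials must have a small cover in degree $d$. We find one choice for each demand and interpolate between the two choices.

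\section{Preliminaries}
We use the terminology of \cite{Oxley}. Let $\Delta$ be a matroid on $E$ of rank $d$ and corank $c=|E|-d$. It is \emph{cosimple} if all its cocircuits have at least three elements. It is \emph{$k$-paving} \cite{Rajpal} if all its circuits have more than $d-k$ elements. Contractions of cosimple matroids are cosimple, and minors of $k$-paving matroids are $k$-paving. The hypothesis of Theorem \ref{main} says that the simplification of $\Delta$ is $2$-paving.

The \emph{$h$-polynomial} of $\Delta$ and its reversal are
\[h(\Delta)=\sum_{j}h_jt^j=\sum_{I\text{ independent}}t^{|I|}(1-t)^{d-|I|},\qquad T_\Delta(t)=\sum_j h_{d-j}t^j .\]
We ignore trailing zeros of $h$-vectors, so loops and coloops do not affect them. Write $[s]=1+t+\dots+t^{s-1}$. Suppose that $\Delta$ has no coloops and that $S$ is a set of $s\ge1$ elements in one series class. Then $S$ is independent or is a circuit, and repeated deletion and contraction gives
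\begin{equation}\label{series}
h(\Delta)=[s]\,h(\Delta\setminus S)+t^s h(\Delta/S),\qquad T_\Delta=[s]\,T_{\Delta\setminus S}+T_{\Delta/S},
\end{equation}
where the last terms are omitted if $S$ is a circuit. If $S$ is a whole series class, then $\Delta\setminus S$ has rank $d-s+1$, and neither minor has coloops.

An \emph{order ideal} is a finite set of monomials closed under taking divisors. Its \emph{$F$-polynomial} counts its monomials by degree, and it is \emph{pure} if its maximal monomials have equal degree. A pure order ideal is \emph{shellable} \cite{Chari} if it has an ordered partition into divisibility intervals, each ending at a maximal monomial, such that every initial union of the intervals is an order ideal. The coefficients of the $F$-polynomial of a pure (shellable) order ideal form a \emph{pure (shellable) $O$-sequence}. A product of shellable order ideals in disjoint sets of variables is shellable: order the products of intervals lexicographically.

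For a set $A$ of monomials of degree $j$ in $m$ variables, let $\nabla A$ be the set of their multiples of degree $j+1$. If $A$ is an initial lexicographic segment, then so is $\nabla A$. We need the following case of Hulett's extension of Macaulay's theorem to submodules of free modules.

\begin{teo}[\cite{Hulett}]\label{Hulett} Let $A_1,\dots,A_s$ and $L$ be sets of monomials of degree $j$ in $m$ variables. If $L$ is an initial lexicographic segment and $|L|=\sum_i|A_i|$, then $|\nabla L|\le\sum_i|\nabla A_i|$.
\end{teo}

\section{Parallel and series classes}
Given nonnegative integers $q=(q_e)_{e\in E}$, let $\Delta^q$ be obtained from $\Delta$ by adding $q_e$ parallel copies of each element $e$. Put $q^I=\prod_{e\in I}q_e$. Then
\begin{equation}\label{decomp}
h(\Delta^q)=\sum_{J\text{ independent}}t^{|J|}(1-t)^{d-|J|}\prod_{e\in J}(1+q_e)=\sum_{I\text{ independent}}q^It^{|I|}h(\Delta/I).
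\end{equation}
Introduce variables $z_{e,i}$ for $1\le i\le q_e$. For $S\subseteq E$, let $P_S$ consist of the products $z=\prod_{e\in I}z_{e,i_e}$ with $I\subseteq S$. We call $I$ the \emph{support} of $z$.

\begin{defi} Let $\Omega$ be the set of products of an element of $P_E$ and a monomial in $x_1,\dots,x_c$. A \emph{realization} of $(\Delta,q)$ is a shellable order ideal $\OO\subseteq\Omega$ with $F$-polynomial $h(\Delta^q)$.
\end{defi}

\begin{lem}\label{full} If all subsets of $E$ of size at most $j$ are independent, then a realization of $(\Delta,q)$ contains every monomial of $\Omega$ of degree at most $j$.
\end{lem}
\begin{proof} Extending the first sum in \eqref{decomp} to all $J\subseteq E$ does not change it modulo $t^{j+1}$. The extended sum is $(1-t)^{-c}\prod_e(1+q_et)$, the generating function of $\Omega$.
\end{proof}

The gluing in the next proof adapts that of \cite[Section 2]{CKV}.

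\begin{teo}\label{reduction} Assume that $(\Delta,q)$ has a realization whenever $\Delta$ is a cosimple $2$-paving matroid of corank at least $3$. Then $(\Delta,q)$ has a realization whenever $\Delta$ is $2$-paving.
\end{teo}
\begin{proof} We use induction on $|E|$, the empty matroid being realized by $\{1\}$. If $e$ is a coloop, multiply a realization for $\Delta\setminus e$ by the shellable order ideal $P_{\{e\}}$. A nonempty cosimple matroid with $c\le2$ is uniform. It is realized by all monomials of $\Omega$ of degree at most $d$. This order ideal is shelled by the chains $[v,vx_1^{d-\deg v}]$ with $x_1\nmid v$, taken in order of increasing $\deg v$.

It remains to treat a matroid without coloops that has a series class $S$ of size $s\ge2$. Let $\OO'$ be a realization for $\Delta\setminus S$, which uses $x_1,\dots,x_{c-1}$ and has degree $d-s+1$. If $S$ is independent, let $\OO''$ be a realization for $\Delta/S$, which has degree $d-s$. If $S$ is a circuit, let $\OO''=\emptyset$. Put
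\[W=\{zx_c^j : z\in P_S,\ \deg z+j<s\},\qquad \OO=W\OO'\ \sqcup\bigsqcup_{z\in P_S}zx_c^{s-\deg z}\,\OO''.\]
Apply \eqref{decomp} to the parallel copies of the elements of $S$ only. In the term indexed by $I\subsetneq S$, apply \eqref{series} to $S-I$. The result shows that $\OO$ has $F$-polynomial $h(\Delta^q)$.

Since $d-s\le d-2$, Lemma \ref{full} shows that every $v\in\OO''$ with $x_c\nmid v$ lies in $\OO'$. Now take $v\in\OO''$ and divide $zx_c^{s-\deg z}v$ by $x_c$ or by a variable of $z$. The quotient has the form $z'x_c^{s-\deg z'-1}v$. It lies in $z'x_c^{s-\deg z'}\OO''$ if $x_c\mid v$, and in $W\OO'$ otherwise. Dividing by any other variable only changes $v$ within $\OO''$. Hence $\OO$ is an order ideal.

The order ideal $W$ is shelled by chains, as above. A shelling of $W\OO'$, followed by the shifted shellings of $\OO''$ in order of increasing $\deg z$, is a shelling of $\OO$ all of whose intervals end in degree $d$.
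\end{proof}

\section{Stanley's conjecture for cosimple 2-paving matroids}
In this section $\Delta$ is a cosimple $2$-paving matroid of rank $d$ and corank $c\ge3$, and $q$ is fixed. Put $m=c-2$. Let $N_j$ and $G_j$ be the numbers of monomials of degree $j$ in $m$ and in $c$ variables, respectively. Both vanish for $j<0$, and $N_j$ is nondecreasing.

\subsection{Structural properties of 2-paving matroids}
The first lemma uses the numerical form of Chari's ear decomposition \cite{Chari}. Its first part is one of the inequalities of Brown and Colbourn \cite{BC}.

\begin{lem}\label{roots} Let $\Gamma$ be a $2$-paving matroid without coloops, of rank $r$ and corank $\gamma$.
\begin{enumerate}
\item $T_\Gamma(-1)\ge0$.
\item The number of circuits of size $r-1$ is at most the coefficient of $t^{r-1}$ in $(1-t)^{1-\gamma}(1-t^3)^{-1}$.
\end{enumerate}
\end{lem}
\begin{proof} Iterating \eqref{series} on whole series classes writes $T_\Gamma$ as a sum of products of polynomials $[s]$, each product having degree at most $r$. At $t=-1$ every $[s]$ equals $0$ or $1$, which proves 1.

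We claim that for a $k$-paving matroid, with $k\ge0$, each product has at most $k+1$ nonconstant factors. If the series class $S$ is a circuit, then $\Gamma\setminus S$ has rank $r-s+1\le k$, and the claim is clear. Otherwise $\Gamma/S$ is $k$-paving and $\Gamma\setminus S$ is $(k-s+1)$-paving. The latter has a circuit, so $k-s+1\ge0$, and the claim follows by induction.

At $\omega=e^{2\pi i/3}$ every $[s]$ equals $0$, $1$ or $e^{\pi i/3}$. Taking $k=2$, we see that $T_\Gamma(\omega)$ has nonnegative imaginary part. This says that $\sum_{j\ge0}(h_{r-1-3j}-h_{r-2-3j})\ge0$. If there are $\alpha$ circuits of size $r-1$, then $h(\Gamma)\equiv(1-t)^{-\gamma}-\alpha t^{r-1}$ modulo $t^r$, and 2 follows.
\end{proof}

\begin{lem}\label{top} Let $\Gamma$ be a cosimple $2$-paving matroid of rank $r$ and corank $c$. Then $2h_r\ge h_{r-1}$. If $r\ge2$, then also $h_r\ge\min\{G_{r-1}/3,\ G_{r-2}\}$.
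\end{lem}
\begin{proof} Put $n=r+c$ and $T=T_\Gamma$. Count the pairs $(I,e)$ with $I$ independent and $e\notin I$, giving each the weight $(t-1)^{r-|I|}$. The set $I\cup e$ is either independent or contains a unique circuit $C$, and then $e\in C$. This gives
\[nT-t\big(rT-(t-1)T'\big)=\sum_{C\text{ circuit}}|C|\,T_{\Gamma/C}.\]
On the left, the constant term is $nh_r$ and the coefficient of $t$ is $(n-1)h_{r-1}-rh_r$.

Each $\Gamma/C$ is cosimple of rank at most two. Say it has $p$ nonloops and $\beta$ bases. In rank one, $p\ge3$ and $T_{\Gamma/C}=t+p-1$. In rank two, $T_{\Gamma/C}=t^2+(p-2)t+\beta-p+1$, and the bases are the edges of a complete multipartite graph of minimum degree at least $3$. Hence $p\ge4$ and $\beta\ge3p/2$. Moreover $\beta\ge2p-3$. Indeed, with two parts we have $p\ge6$ and $\beta\ge3(p-3)$, and with more parts every vertex has at least two neighbors in a fixed triangle.

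So the constant term of $T_{\Gamma/C}$ is always at least the coefficient of $t$, and it is at least $3$ when $|C|=r-1$. There are $G_{r-1}-h_{r-1}$ circuits of that size. Therefore
\[(n-1)h_{r-1}\le(n+r)h_r,\qquad 3(r-1)(G_{r-1}-h_{r-1})\le nh_r .\]
As $n+r\le2(n-1)$, the first assertion follows.

The second assertion is clear for $r=2$, since $G_0=1$. For $r\ge3$ we have
\[(n-2)G_{r-2}=(r-1)G_{r-1}\le\Lambda h_r,\qquad\text{where }\Lambda=\frac n3+\frac{(r-1)(n+r)}{n-1}.\]
It suffices to show that $\Lambda\le\max\{3r-3,\,n-2\}$. If $n\le3r-3$ or $n\ge3r$, this follows from $\Lambda\le n/3+2r-2$. If $n\in\{3r-2,3r-1\}$, then $\Lambda\le\frac{3r-1}3+\frac{4r-2}3\le3r-3$.
\end{proof}

Let $I\subseteq E$ with $|I|\le d$, and put $r=d-|I|$. Let $a_I$ and $D_I$ be the numbers of dependent sets containing $I$ of sizes $d-1$ and $d$, respectively, and set $b_I=D_I-3a_I$. Comparison with a uniform matroid shows that
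\begin{equation}\label{fibre}
\sum_{j=0}^rG_jt^j-a_I(t^{r-1}+2t^r)-b_It^r
\end{equation}
equals $h(\Delta/I)$ if $I$ is independent, and equals $0$ otherwise.

\begin{lem}\label{local} With this notation, the following statements hold.
\begin{enumerate}
\item $a_I\le\sum_{i\ge1}\sum_{j\le r+2-3i}N_j$.
\item If $e\in I$, then $a_{I-e}-a_I\le N_r+N_{r-3}+N_{r-6}+\cdots$.
\item If $e\in I$, then $a_{I-e}\le b_I$.
\item If $a_I\le N_{r-1}$, then $b_I\ge|\nabla L|$, where $L$ is the initial lexicographic segment of size $a_I$ among the monomials of degree $r-1$ in $m$ variables. Otherwise $b_I\ge N_r+a_I-N_{r-1}$.
\end{enumerate}
\end{lem}
\begin{proof} If $r=0$, then $a_I=0$, $a_{I-e}\le1$, and $b_I$ is $1$ or $0$ according as $I$ is dependent or not. All four statements follow, so let $r\ge1$. Statement 1 is trivial for $r=1$, and for $r\ge2$ it is Lemma \ref{roots} applied to $\Delta/I$. Statement 2 is the same lemma applied to $(\Delta/(I-e))\setminus e$. This matroid has rank $r+1$, corank $c-1$ and no coloops, because $\Delta$ is cosimple.

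Consider the flats $X$ of rank $d-2$ with $\nu=|X|-d+2\ge1$. The rank two matroid $\Delta/X$ is cosimple, so it has at least four elements. Thus $\nu\le m$. Every set of size $d-2$ is independent, so two such flats share at most $d-3$ elements. Hence a dependent set of size $d-1$ lies in exactly one of them, and a set of size $d$ has at least $d-1$ elements in at most one of them.

Let $a_X$ count the subsets of $X$ of size $d-1$ that contain $I$. Let $D_X$ count the sets of size $d$ that contain $I$ and have at least $d-1$ elements in $X$. With $b_X=D_X-3a_X$ we obtain
\[a_I=\sum_Xa_X,\qquad b_I\ge\sum_Xb_X.\]
If $I\not\subseteq X$, then $a_X=0$ and $b_X=D_X$. If $I\subseteq X$, then $a_X=\binom{\nu+r-2}{r-1}$ and
\[b_X=\binom{\nu+r-2}{r}+(c+2-\nu)a_X-3a_X=\binom{\nu+r-1}{r}+(m-\nu)a_X.\]

For 3, consider the subsets of $X$ of size $d-1$ that contain $I-e$. If $I\subseteq X$, there are $\binom{\nu+r-1}r\le b_X$ of them. Otherwise adding $e$ maps them injectively to sets counted by $D_X=b_X$. Now sum over $X$.

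For 4, let $I\subseteq X$ and let $A_X$ be the set of all monomials of degree $r-1$ in the first $\nu$ of the $m$ variables. Then $a_X=|A_X|$ and $b_X=|\nabla A_X|$, so the first case follows from Theorem \ref{Hulett}. Furthermore,
\[\frac{b_X}{a_X}=\frac{\nu+r-1}r+m-\nu\ \ge\ \frac{m+r-1}r=\frac{N_r}{N_{r-1}}\ \ge\ 1.\]
Thus $b_I\ge a_IN_r/N_{r-1}$, which gives the second case.
\end{proof}

\subsection{The algorithm}
Write $x=x_{c-1}$ and $y=x_c$. A \emph{row} is a monomial $w\in\Omega$ of degree at most $d$ that involves neither $x$ nor $y$. Thus $w=zu$, with $z\in P_E$ and $u$ a monomial in $x_1,\dots,x_m$. Its \emph{length} is $\ell(w)=d+2-\deg w\ge2$. If a row $w'$ is $w$ times a variable, we call $w'$ a \emph{child} of $w$, and $w$ a \emph{parent} of $w'$. Sums involving $\ell$ run over all rows unless stated otherwise.

Put $a=\sum_Iq^Ia_I$ and $b=\sum_Iq^Ib_I$, summing over $|I|\le d$. From now on $h_j$ refers to $\Delta^q$. By \eqref{decomp} and \eqref{fibre},
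\begin{equation}\label{target}
h_d=\sum(\ell-1)-2a-b,\quad h_{d-1}=\sum(\ell-2)-a,\quad h_{d-j}=\sum\max\{\ell-1-j,0\}\ \ (j\ge2).
\end{equation}
We also set
\[\varepsilon=\sum\ell-3a-2b=2h_d-h_{d-1}.\]

\begin{defi} An integer function $\varphi$ on the rows is \emph{admissible} if $0\le\varphi\le\ell/3$ and $\varphi(w')\ge\varphi(w)-1$ whenever $w'$ is a child of $w$. Its \emph{size} is $|\varphi|=\sum_w\varphi(w)$. A row $w'$ is \emph{forced} if $\varphi(w')=\varphi(w)-1$ for some parent $w$. A row $w$ is \emph{odd} if $\ell(w)-\varphi(w)$ is odd. We denote the numbers of forced and of odd rows by $f(\varphi)$ and $o(\varphi)$.
\end{defi}

\begin{algo}\label{algor}{\bf Assembling an order ideal from staircases.}\\
\fbox{{\bf INPUT:} An admissible function $\varphi$ with $|\varphi|=a$, $f(\varphi)\le b$ and $o(\varphi)\le\varepsilon$.}\\
\fbox{{\bf OUTPUT:} A realization $\OO$ of $(\Delta,q)$.}\\
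{\bf STEP 1:} Choose integers $0\le\psi(w)\le(\ell(w)-3\varphi(w))/2$ with sum $b$, positive on all forced rows.\\
{\bf STEP 2:} Write each $\ell(w)$ as $\varphi(w)$ threes, followed by $\psi(w)$ twos, followed by ones. The partial sums other than $0$ and $\ell(w)$ are the \emph{cuts} of $w$.\\
{\bf STEP 3:} Let $\OO$ consist of the monomials $wx^\alpha y^\beta$ such that $w$ has a cut $\kappa$ with $\alpha<\kappa<\ell(w)-\beta$.
\end{algo}

\begin{lem}\label{correct} Algorithm \ref{algor} produces a realization. Moreover, if $\varphi$ is admissible of size $a$, then $o(\varphi)\equiv\varepsilon\pmod2$, and the equality $o(\varphi)=\varepsilon$ implies $f(\varphi)\le b$.
\end{lem}
\begin{proof} For admissible $\varphi$ of size $a$ we have
\[\sum\left\lfloor\frac{\ell-3\varphi}2\right\rfloor=b+\frac{\varepsilon-o(\varphi)}2 .\]
If $w'$ is forced by its parent $w$, then $\ell(w')-3\varphi(w')=\ell(w)-3\varphi(w)+2\ge2$. So each forced row contributes at least $1$ to the left side. This proves the last assertions of the lemma and shows that Step 1 can be carried out.

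The set $\OO$ is closed under division by $x$ and $y$. For the other variables it suffices to show that, if $\kappa$ is a cut of a child $w'$ of $w$, then $\kappa$ or $\kappa+1$ is a cut of $w$. Suppose that neither is. Then both lie inside a three, so $\kappa=3i-2$ for some $1\le i\le\varphi(w)$. The first $i-1$ parts of $w'$ are threes. Its $i$th part is a three as well, unless $w'$ is forced, in which case it is at least two. So $3i-2$ is not a cut of $w'$, a contradiction. Hence $\OO$ is an order ideal.

If $wx^\alpha y^\beta$ has degree $d-j$, then the inequalities $\alpha<\kappa<\ell(w)-\beta$ allow $j+1$ consecutive values of $\kappa$. It follows that a two excludes one monomial of degree $d$, and that a three excludes two monomials of degree $d$ and one of degree $d-1$. No other monomial of $\Omega$ of degree at most $d$ is excluded. By \eqref{target}, the $F$-polynomial of $\OO$ is $h(\Delta^q)$.

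Finally, let $\kappa_1<\kappa_2<\cdots$ be the cuts of $w$ and put $\kappa_0=0$. The intervals
\[[\,wx^{\kappa_{i-1}},\ wx^{\kappa_i-1}y^{\ell(w)-\kappa_i-1}\,]\]
partition $\OO$ and end in degree $d$. Ordered by $\deg w$ and then by $i$, they form a shelling.
\end{proof}

\subsection{Finding an input}
We first meet each of the two inequalities in Algorithm \ref{algor} separately.

\begin{lem}\label{fewforced} There is an admissible $\varphi$ of size $a$ with $f(\varphi)\le b$.
\end{lem}
\begin{proof} Consider pairs $(u,i)$, where $u$ is a monomial in $x_1,\dots,x_m$ and $i\ge1$. Order them by increasing $i$, then by \emph{decreasing} degree of $u$, and then lexicographically. Call $(u,i)$ an \emph{$r$-slot} if $\deg u\le r+2-3i$.

For $r=d-|I|\ge0$, let $H_I$ be the set of the first $a_I$ of the $r$-slots. It exists by Lemma \ref{local}(1). For a row $zu$ in which $z$ has support $I$, let $\varphi(zu)$ be the number of $i$ with $(u,i)\in H_I$. These $i$ are $1,\dots,\varphi(zu)$. Clearly $0\le\varphi\le\ell/3$ and $|\varphi|=a$.

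\emph{Admissibility.} If $(u,i+1)\in H_I$ with $i\ge1$, then every $(ux_j,i)$ with $j\le m$ is an earlier $r$-slot, so it lies in $H_I$. This deals with the variables $x_j$.

For the variables $z_{e,j}$, suppose that $e\in I$ and $(u,i+1)\in H_{I-e}$, but $(u,i)\notin H_I$. Then $\deg u\le r-3i$, and $H_{I-e}$ contains $H_I$ together with the following additional pairs:
\begin{itemize}
\item every $(v,k)$ with $k\le i$ and $\deg v=r+3-3k$;
\item at least one of $(v,i)$ and $(v,i+1)$ for every $v$ with $\deg v\le r-3i$, and both for $v=u$.
\end{itemize}
Hence
\[a_{I-e}-a_I>\sum_{k=1}^iN_{r+3-3k}+\sum_{j\le r-3i}N_j\ge N_r+N_{r-3}+N_{r-6}+\cdots,\]
contrary to Lemma \ref{local}(2).

\emph{Forced rows.} Fix $z$ with support $I$. It suffices to show that at most $b_I$ rows $zu$ are forced. The sets $H_{I-e}$ with $e\in I$ are initial segments of the $(r+1)$-slots. Let $H$ be the largest of them, with $H=\emptyset$ if $I=\emptyset$. By Lemma \ref{local}(3) and (4), $|H|\le b_I$. Let $Q$ be the set of pairs $(ux_j,i)\notin H_I$ with $(u,i)\in H_I$ and $j\le m$. If $zv$ is forced, then $(v,\varphi(zv)+1)$ belongs to $(H\cup Q)-H_I$.

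If $H_I$ is empty, then so is $Q$, and we are done. Otherwise let $k$ be the largest second coordinate in $H_I$. A pair $(ux_j,i)$ precedes $(u,i)$, so $Q$ contains no $r$-slot. Thus $Q$ consists of all pairs $(v,i)$ with $i<k$ and $\deg v=r+3-3i$, together with an initial lexicographic segment of such pairs for $i=k$. In particular, $H_I\cup Q$ contains every $(r+1)$-slot up to the last element of $Q$. So either $Q\subseteq H$ or $H\subseteq H_I\cup Q$. In both cases at most $\max\{|H|,|Q|\}$ rows $zv$ are forced.

If $a_I\le N_{r-1}$, then $|Q|=|\nabla L|\le b_I$, in the notation of Lemma \ref{local}(4). Otherwise
\[|Q|\le N_r+\sum_{i=2}^kN_{r+3-3i}\le N_r+a_I-N_{r-1}\le b_I.\]
The middle inequality is trivial for $k=1$. For $k\ge2$ it holds because $a_I\ge\sum_{j\le r-1}N_j$.
\end{proof}

\begin{lem}\label{fewodd} There is an admissible $\varphi$ of size $a$ with $o(\varphi)\le\varepsilon$.
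\end{lem}
\begin{proof} For $j\ge1$, let $\varphi_j(w)$ be the largest integer that is at most $\min\{j,\ell(w)/3\}$ and has the parity of $\ell(w)$. The function $\varphi_j$ is admissible and has no odd rows. For large $j$ it equals a fixed function $\varphi_\infty$, which is $\lfloor\ell/3\rfloor-1$ if $\ell\equiv1\pmod3$ and $\lfloor\ell/3\rfloor$ otherwise. By Lemma \ref{fewforced}, $a\le\sum\lfloor\ell/3\rfloor$. We distinguish three cases.

\emph{Case 1: $a\le|\varphi_1|$.} Let $\varphi$ be $1$ on $a$ rows of odd length and $0$ elsewhere. Then $o(\varphi)=|\varphi_1|-a$. By \eqref{target},
\[\varepsilon-o(\varphi)=2\Big(\sum\lfloor\ell/2\rfloor-a-b\Big)=2(h_d-h_{d-1}+h_{d-2}-\cdots).\]
This is nonnegative by \eqref{decomp} and Lemma \ref{roots}(1), applied to each $\Delta/I$.

\emph{Case 2: $|\varphi_j|\le a\le|\varphi_{j+1}|$ for some $j$.} Passing from $\varphi_j$ to $\varphi_{j+1}$ raises some rows from $j-1$ to $j+1$. The lengths of these rows have equal parity, so none of them is a child of another. Hence every integer function between $\varphi_j$ and $\varphi_{j+1}$ is admissible. Raising the rows one after another, we reach size $a$ with $o(\varphi)\le1$. Now $\varepsilon=2h_d-h_{d-1}\ge0$ by \eqref{decomp} and Lemma \ref{top}. Since $o(\varphi)\equiv\varepsilon\pmod 2$, we get $o(\varphi)\le\varepsilon$.

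\emph{Case 3: $a\ge|\varphi_\infty|$.} Raise $\varphi_\infty$ by $1$ on $a-|\varphi_\infty|$ rows whose lengths are $1$ modulo $3$. The result $\varphi$ is admissible, since a raised row and its children take the same value. We have $o(\varphi)=a-|\varphi_\infty|$ and $\ell-2-\varphi_\infty=2\lfloor(\ell-1)/3\rfloor$. So \eqref{target} gives
\[\varepsilon-o(\varphi)=2\Big(h_d-\sum\lfloor(\ell-1)/3\rfloor\Big).\]
Fix $z$ with support $I$, put $r=d-|I|$, and let $B$ be the sum of $\lfloor(\ell-1)/3\rfloor$ over the rows $zu$. If $r\le1$, then $B=0$. Otherwise $I$ is independent, and by \eqref{decomp} it suffices to show that $B\le h_r(\Delta/I)$.

Over these rows, $\sum\max\{\ell-3,0\}=G_{r-2}$ and $\sum(\ell-2)=G_{r-1}$. The first equality gives $B\le G_{r-2}$. The quantity $\ell-2-3\lfloor(\ell-1)/3\rfloor$ equals $1,-1,0$ for $\ell\equiv0,1,2\pmod3$, respectively. There are $N_{r+2-\ell}$ rows $zu$ of length $\ell$, so there are at least as many of length $3i$ as of length $3i+1$. Hence $3B\le G_{r-1}$. Lemma \ref{top} now gives $B\le h_r(\Delta/I)$.
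\end{proof}

\begin{teo}\label{cosimple} The pair $(\Delta,q)$ has a realization.
\end{teo}
\begin{proof} Let $\varphi$ and $\varphi'$ be given by Lemmas \ref{fewforced} and \ref{fewodd}, respectively. If $o(\varphi)\le\varepsilon$, then $\varphi$ is an input for Algorithm \ref{algor}. So assume that $o(\varphi)>\varepsilon\ge o(\varphi')$.

Choose a row $w$ of least degree with $\varphi(w)>\varphi'(w)$, and lower $\varphi(w)$ by $1$. This preserves admissibility, because before the change every parent $v$ satisfies $\varphi(v)\le\varphi'(v)\le\varphi'(w)+1\le\varphi(w)$. Next choose a row $w'$ of greatest degree with $\varphi(w')<\varphi'(w')$, and raise $\varphi(w')$ by $1$. This also preserves admissibility, because before the change every child $v$ satisfies $\varphi(v)\ge\varphi'(v)\ge\varphi'(w')-1\ge\varphi(w')$.

Repeating this pair of changes leads from $\varphi$ to $\varphi'$ through admissible functions of size $a$. The number of odd rows changes by at most $2$ at each stage, and it always has the parity of $\varepsilon$. So it equals $\varepsilon$ for one of these functions. By Lemma \ref{correct}, that function is an input for Algorithm \ref{algor}.
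\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] After its loops are deleted, the matroid is a parallel extension of a $2$-paving matroid. Theorems \ref{reduction} and \ref{cosimple} provide a shellable order ideal with the required $F$-polynomial.
\end{proof}

\begin{ex} Let $\Delta$ be the dual of the projective plane of order three, and let $q=0$. Then $d=10$ and $c=3$. The circuits are the complements of the $13$ lines and have $9$ elements each, so $\Delta$ is $2$-paving but not paving. We have $a=b=13$ and $\varepsilon=12$. The rows are $x_1^{10},x_1^9,\dots,1$, of lengths $2,3,\dots,12$. Starting from the function of Lemma \ref{fewforced}, the algorithm may choose the following parts.
\begin{center}
\begin{tabular}{|c|l|c|l|}\hline
$\ell$ & Parts & $\ell$ & Parts\\ \hline
2 & 2 & 8 & 3, 3, 2\\ \hline
3 & 3 & 9 & 3, 2, 2, 2\\ \hline
4 & 3, 1 & 10 & 3, 2, 2, 2, 1\\ \hline
5 & 3, 2 & 11 & 3, 2, 2, 2, 2\\ \hline
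6 & 3, 3 & 12 & 3, followed by nine ones\\ \hline
7 & 3, 3, 1 & & \\ \hline
\end{tabular}
\end{center}
The $27$ cuts give the maximal monomials of a shellable order ideal whose degree sequence is
\[h(\Delta)=(1,3,6,10,15,21,28,36,45,42,27).\]
\end{ex}

\end{document}
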